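\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{sassume}[thm]{Standing assumptions}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Irreducible groups and the Greenberg-Shalom hypothesis]{Irreducible Groups and the Greenberg-Shalom Hypothesis: A Short Proof}
\author{Claude}
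\date{Autonomous unpublished manuscript}


\begin{abstract}
Brody, Fisher, Mj and van Limbeek showed that, under the Greenberg-Shalom hypothesis, a discrete irreducible subgroup of a product of two or more simple groups over local fields of characteristic zero is a lattice, provided some factor is nonarchimedean. We give a short proof of this theorem. One lemma on commensurated subgroups supplies both the group to which the hypothesis is applied and the density of projections needed to apply it. This removes the splitting over primes and the Bruhat-Tits fixed point argument from the original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a discrete subgroup of a product of real and $p$-adic simple groups. Roughly speaking, $\Gamma$ is irreducible if it is Zariski dense and ceases to be discrete as soon as a factor is dropped. The basic example is $\SL(2,\mathbb{Z}[1/p])$ in $\SL(2,\bbR)\times\SL(2,\bbQ_p)$, and one may ask whether every example has finite covolume. Brody, Fisher, Mj and van Limbeek \cite{BFMvL} tied this problem to a question of Greenberg and Shalom, whose affirmative answer they call the \emph{Greenberg-Shalom hypothesis}. A subgroup is called \emph{almost dense} when its closure is of finite index.

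\begin{hypothesis}[Greenberg \cite{Gre}, Shalom; see {\cite[Hypothesis 1.1]{BFMvL}}]\label{hyp}
In a real or $p$-adic semisimple Lie group with finite center and no compact factors, every discrete Zariski dense subgroup with almost dense commensurator is an arithmetic lattice.
\end{hypothesis}

The central result of \cite{BFMvL} is the following. It underlies the applications given there to groups generated by parabolics, to coherence, to the Margulis-Zimmer conjecture and to rank gradient.

\begin{thm}[{Brody-Fisher-Mj-van Limbeek \cite[Proposition 3.1]{BFMvL}}]\label{thm:main}
Suppose Hypothesis \ref{hyp} holds. Let $G$ be a product of two or more simple groups as in Standing assumptions \ref{assumptions}, not all archimedean. Then every discrete irreducible subgroup of $G$ is an irreducible lattice.
\end{thm}

Our purpose is to give a simpler proof. The main work in the original argument is to show that the projections of $\Gamma$ are almost dense \cite[\S\S A.2--A.3]{BFMvL}. For this one must find a finite index subgroup of a simple factor $G_i$ inside the closure $H$ of a projection. In \cite{BFMvL} this is done by studying the \emph{intersection} $H\cap G_i$. To see that it is open, one splits a compact open subgroup of $H$ over the primes, using estimates for power maps. To see that it is unbounded, one uses a fixed point argument in the Bruhat-Tits building.

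We study a \emph{projection} instead. Confine the other nonarchimedean coordinates to a compact open subgroup $K$, and project what remains of $\Gamma$ to $G_i$. The resulting group, which we call a slice, lives in a single factor, so there are no primes to separate. It is unbounded simply because $\Gamma$ is discrete. The intersection $H\cap G_i$ is then reached by letting $K$ shrink. The group to which the hypothesis is applied is itself a slice, so the whole proof has three short steps:
\begin{enumerate}[(1)]
\item A slice is Zariski dense, and either it is discrete or its closure contains a finite index subgroup of a factor (Lemma \ref{lem:slice}).
\item The slices that are not discrete give density of projections (Proposition \ref{prop:dense}).
\item A discrete slice is a lattice by the hypothesis, and then so is $\Gamma$ (Section \ref{sec:covolume}).
\end{enumerate}
Beyond basic facts on algebraic groups, these steps use Cartan's closed subgroup theorem and two theorems of Borel-Tits and Tits-Prasad. All three are also used in \cite{BFMvL}, and they are stated in Appendix \ref{app:background}. No result of \cite{BFMvL} is assumed.

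We close with a word on the hypothesis itself, which to our knowledge remains open. It is known for lattices by work of Margulis \cite{Mar}, for finitely generated subgroups of $\SL(2,\bbR)$ and $\SL(2,\bbC)$ by work of Greenberg, Leininger-Long-Reid and Mj \cite{Gre,LLR,Mj}, and for normal subgroups of lattices by work of Fisher-Mj-van Limbeek \cite{FMvL}. For recent progress on the related Margulis-Zimmer conjecture, see Shalom-Venkataramana-Willis \cite{SVW}. The earlier ideas that enter our proof are credited at the end of Section \ref{sec:proof}.

\section{Standing assumptions, irreducibility, and slices}\label{sec:assume}

We begin by fixing the setting, which is that of \cite{BFMvL}.

\begin{sassume}\label{assumptions}\mbox{}
\begin{itemize}
\item $I$ is a finite set with $|I|\geq 2$, and $k_i$ is a local field of characteristic zero for each $i\in I$.
\item $G=\prod_{i\in I}G_i$, where $G_i=\bbG_i(k_i)$ for a connected, adjoint, absolutely simple, isotropic $k_i$-group $\bbG_i$. Topological terms refer to the locally compact topology unless preceded by ``Zariski''.
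\end{itemize}
\end{sassume}

\begin{notation}
For $J\subseteq I$ we view $G_J:=\prod_{j\in J}G_j$ as a subgroup of $G$, and we write $\pr_J$ for the projection onto it. Put $\bbQ_\infty:=\bbR$. For $p$ a prime or $\infty$, let $I_p$ be the set of $i$ such that $k_i$ is a finite extension of $\bbQ_p$. If $B\subseteq I_p$, then $G_B$ is the group of $\bbQ_p$-points of $\prod_{i\in B}R_{k_i/\bbQ_p}\bbG_i$. Its Zariski topology and its Lie algebra $\frg_B=\bigoplus_{i\in B}\frg_i$ are always taken over $\bbQ_p$. Finally, $G_i^+$ is the subgroup of $G_i$ generated by unipotent elements. It has finite index by Theorem \ref{thm:BT}.
\end{notation}

\begin{dfn}[{\cite[Definition 2.7]{BFMvL}}]\label{dfn:irred}
A subgroup $\Gamma\subseteq G$ is \emph{irreducible} if
\begin{enumerate}[(i)]
\item $\pr_J(\Gamma)$ is not discrete whenever $\varnothing\neq J\subsetneq I$, and
\item $\pr_{I_p}(\Gamma)$ is Zariski dense in $G_{I_p}$ for every $p\leq\infty$.
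\end{enumerate}
\end{dfn}

From now on $\Gamma\subseteq G$ is discrete and irreducible. Thus Theorem \ref{thm:main} asserts that $\Gamma$ has finite covolume.

\begin{dfn}\label{dfn:slice}
A \emph{block} is either a nonempty set of archimedean indices, or a set consisting of one nonarchimedean index. Let $B$ be a block, let $N\subseteq I\setminus B$ be a possibly empty set of nonarchimedean indices, and let $K\subseteq G_N$ be a compact open subgroup. We set
\[
\Gamma_K:=\{\gamma\in\Gamma \mid \pr_N(\gamma)\in K\},
\]
and call $\pr_B(\Gamma_K)\subseteq G_B$ a \emph{slice} of $\Gamma$.
\end{dfn}

It is important that $B\cup N$ need not be all of $I$. The remaining coordinates are left unconstrained.

\begin{lemma}\label{lem:slice}
Every slice $\Lambda=\pr_B(\Gamma_K)$ has the following properties.
\begin{enumerate}[(i)]
\item $\Lambda$ is commensurated by $\pr_B(\Gamma)$, and $\pr_i(\Lambda)$ is unbounded for each $i\in B$.
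\item $\Lambda$ is Zariski dense in $G_B$.
\item Either $\Lambda$ is discrete, or its closure contains $G_i^+$ for some $i\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two compact open subgroups of $G_N$ are commensurable. So $\Gamma$ commensurates $\Gamma_K$, and $\pr_B(\Gamma)$ commensurates $\Lambda$. Now let $i\in B$. By irreducibility there are distinct $\delta_n\in\Gamma$ with $\pr_{I\setminus\{i\}}(\delta_n)\to 1$, and these lie in $\Gamma_K$ for large $n$. A compact subset of $G$ contains only finitely many elements of $\Gamma$, so the sequence $\pr_i(\delta_n)$ is unbounded.

(ii) Let $\bbL$ be the identity component of the Zariski closure of $\Lambda$. It depends only on the commensurability class of $\Lambda$, so it is normalized by the Zariski dense group $\pr_B(\Gamma)$. By Fact \ref{fact:normal}, $\bbL$ is the product of the factors indexed by some $A\subseteq B$. Then $\pr_i(\Lambda)$ is finite for $i\in B\setminus A$, and (i) forces $A=B$.

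(iii) Suppose $\Lambda$ is not discrete. By Cartan's Theorem \ref{thm:cartan}, its closure $\overline{\Lambda}$ is a Lie subgroup of $G_B$ with nonzero Lie algebra. This Lie algebra is $\Ad(\Lambda)$-invariant, so by (ii) and Fact \ref{fact:normal} it contains $\frg_i$ for some $i\in B$. If $B$ is archimedean, then $\overline{\Lambda}$ contains the identity component of $G_i$, which is $G_i^+$. Otherwise $B=\{i\}$, so $\overline{\Lambda}$ is open in $G_i$. It is unbounded by (i), and hence contains $G_i^+$ by the Tits-Prasad Theorem \ref{thm:TP}.
\end{proof}

\section{Irreducible groups have finite covolume}\label{sec:proof}

\subsection{Density of projections}\label{sec:density}
Call $J\subseteq I$ \emph{unmixed} if its elements are all archimedean or all nonarchimedean. In the second case any number of different primes may occur. The following statement does not depend on Hypothesis \ref{hyp}.

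\begin{prop}\label{prop:dense}
If $J\subsetneq I$ is unmixed, then $\pr_J(\Gamma)$ is almost dense in $G_J$.
\end{prop}

\begin{proof}
We induct on $|J|$, the case $J=\varnothing$ being trivial. Let $H$ be the closure of $\pr_J(\Gamma)$.

\emph{Step 1: $H$ contains $G_i^+$ for some $i\in J$.} By irreducibility there are $\gamma_n\in\Gamma$ with $1\neq\pr_J(\gamma_n)\to 1$. If $J$ is archimedean, put $B:=J$. Otherwise put $B:=\{j\}$, where $j\in J$ is such that $\pr_j(\gamma_n)\neq 1$ for infinitely many $n$. In both cases,
\begin{equation}\label{eq:block}\tag{$*$}
\begin{gathered}
B\text{ is a block},\qquad N:=J\setminus B\text{ is nonarchimedean},\\
\pr_B(\gamma_n)\neq 1\text{ for infinitely many }n.
\end{gathered}
\end{equation}
Let $K_1\supseteq K_2\supseteq\cdots$ be compact open subgroups forming a neighborhood basis of $1$ in $G_N$, for instance congruence subgroups. Each $\Gamma_{K_r}$ contains all but finitely many $\gamma_n$, so the slice $\pr_B(\Gamma_{K_r})$ is not discrete. By Lemma \ref{lem:slice}(iii) its closure contains $G_i^+$ for some $i\in B$. Since $B$ is finite and the slices decrease, a single $i$ serves for all $r$. Given $g\in G_i^+$, we can therefore choose $\eta_r\in\Gamma_{K_r}$ with $\pr_B(\eta_r)\to g$. Then $\pr_J(\eta_r)\to(g,1)$ in $G_B\times G_N$, and so $g\in H$.

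\emph{Step 2: $H$ has finite index.} By Step 1, the group $HG_i$ is a finite union of cosets of $H$, and is therefore closed. Since $HG_i=G_i\times\pr_{J\setminus\{i\}}(H)$, the group $\pr_{J\setminus\{i\}}(H)$ is closed too. It contains $\pr_{J\setminus\{i\}}(\Gamma)$, so by induction it has finite index in $G_{J\setminus\{i\}}$. Thus $HG_i$ has finite index in $G_J$, and so does $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:covolume}
Let $B:=I_\infty$ if this set is nonempty, and otherwise let $B$ consist of any one index. Put $N:=I\setminus B$. By the assumptions on $G$, the set $B$ is a block and $N$ is a nonempty set of nonarchimedean indices. In particular Proposition \ref{prop:dense} applies to both. The closure $H$ of $\pr_N(\Gamma)$ thus has finite index in $G_N$, so it is open. Choose a compact open subgroup $K\subseteq H$ and a finite set $T\subseteq G_N$ with $HT=G_N$.

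The slice $\Lambda:=\pr_B(\Gamma_K)$ is discrete, because $\Gamma\cap(C\times K)$ is finite for every compact $C\subseteq G_B$. By Lemma \ref{lem:slice} it is Zariski dense, and its commensurator contains the almost dense group $\pr_B(\Gamma)$. By Hypothesis \ref{hyp}, $\Lambda$ is a lattice in $G_B$. So $\Lambda F=G_B$ for some Borel set $F$ of finite Haar measure.

Since $\pr_N(\Gamma_K)\subseteq K$, we get $\Gamma_K(F\times K)=G_B\times K$. Since $\pr_N(\Gamma)$ is dense in $H$ and $K$ is open, we have $\pr_N(\Gamma)K=H$. Therefore
\[
\Gamma\,(F\times KT)=\Gamma\,(G_B\times KT)=G_B\times HT=G .
\]
The set $F\times KT$ has finite Haar measure, so $\Gamma$ is a lattice in $G$. \qed

\begin{rem}
The hypothesis was used once, in the same group $G_B$ as in \cite{BFMvL}. Irreducibility of a lattice is often taken to mean that \emph{every} proper projection is almost dense, including the mixed ones. Theorem \ref{thm:main} holds with this reading as well, by Proposition \ref{prop:mixed}.
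\end{rem}

\noindent\textbf{Historical notes.}
The discrete slice of Section \ref{sec:covolume} is a familiar tool for lattices in products. Its link with the Greenberg-Shalom question is due to Brody, Fisher, Mj and van Limbeek; see \cite[Proposition 1.7]{FMvL} and \cite[Lemma 2.11]{BFMvL}. Parts (i) and (ii) of Lemma \ref{lem:slice} adapt their arguments \cite[Lemmas 2.9 and A.7]{BFMvL} to general slices. Section \ref{sec:covolume} follows their outline, and its last paragraph is a form of Venkataramana's lemma (see \cite{LZ} and \cite[\S A.4]{BFMvL}).

The departure from \cite{BFMvL} is the use of nondiscrete slices to prove Proposition \ref{prop:dense}. The idea of working one place at a time, and showing that a closure is open and unbounded there, comes from Platonov's proof of strong approximation; see \cite[\S 7.4]{PR} and \cite{Rap}. For groups already known to be lattices, the passage from nondiscrete to dense projections is contained in \cite[Theorem II.6.7]{Mar}, and Caprace-Le Boudec \cite{CLB} prove a version for more general totally disconnected factors. Those results start from finite covolume, which here is the conclusion.

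\appendix
\section{Classical background and mixed projections}

\subsection{Facts on simple algebraic groups}\label{app:background}
We state the results quoted above. Throughout, $p\leq\infty$ and $B\subseteq I_p$. The first holds because each $R_{k_i/\bbQ_p}\bbG_i$ is connected, adjoint and $\bbQ_p$-simple, and because normalizers of algebraic subgroups and stabilizers of subspaces are Zariski closed (see \cite[Chapter I]{Mar}).

\begin{fact}\label{fact:normal}
Let $\Theta\subseteq G_B$ be a Zariski dense subgroup. A connected $\bbQ_p$-subgroup of $\prod_{i\in B}R_{k_i/\bbQ_p}\bbG_i$ normalized by $\Theta$ is the product of the factors indexed by a subset of $B$. An $\Ad(\Theta)$-invariant $\bbQ_p$-subspace of $\frg_B$ is an ideal, and so equals $\frg_A$ for some $A\subseteq B$.
\end{fact}

\begin{thm}[{Cartan; see \cite[Part II, Chapter V]{Ser}}]\label{thm:cartan}
A closed subgroup of a Lie group over $\bbR$ or $\bbQ_p$ is a Lie subgroup. In particular, it is discrete if its Lie algebra is zero, and open if its Lie algebra is that of the ambient group.
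\end{thm}

\begin{thm}[{Borel-Tits \cite[\S 6]{BT}}]\label{thm:BT}
The normal subgroup $G_i^+$ of $G_i$ is open, Zariski dense and of finite index. If $k_i$ is archimedean, it is the identity component of $G_i$.
\end{thm}

\begin{thm}[Tits-Prasad \cite{Pra}]\label{thm:TP}
If $k_i$ is nonarchimedean, every unbounded open subgroup of $G_i$ contains $G_i^+$.
\end{thm}

\subsection{Mixed projections}\label{app:mixed}
Finite covolume required only unmixed projections. A few more lines give the remaining ones, and so recover the full density statement of \cite[Proposition 2.10]{BFMvL}. Here we also use Tits' theorem \cite{Tit} that $G_i^+$ is simple modulo its center. Since $\bbG_i$ is adjoint and $G_i^+$ is Zariski dense, the centralizer of $G_i^+$ in $G_i$ is trivial. So $G_i^+$ is an infinite simple group.

\begin{prop}\label{prop:mixed}
For every $J\subsetneq I$, the group $\pr_J(\Gamma)$ is almost dense in $G_J$.
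\end{prop}

\begin{proof}
We repeat the induction of Proposition \ref{prop:dense}, with the same notation $H$ and $\gamma_n$. Step 2 is valid for any $J$, so it suffices to carry out Step 1 for mixed $J$. Put $B:=J\cap I_\infty$ and $N:=J\setminus B$. If \eqref{eq:block} holds, Step 1 goes through unchanged.

Otherwise some $h:=\pr_J(\gamma_n)$ is a nontrivial element of $M:=H\cap G_N$. Choose $i\in N$ with $\pr_i(h)\neq 1$. The closed group $M$ is normalized by $\pr_N(\Gamma)$, and hence by its closure. This closure has finite index in $G_N$ by Proposition \ref{prop:dense}, so it contains the infinite simple group $G_i^+$. Pick $g\in G_i^+$ not commuting with $h$. Then $ghg^{-1}h^{-1}$ is a nontrivial element of $M\cap G_i^+$, which is a normal subgroup of $G_i^+$. Hence $G_i^+\subseteq M\subseteq H$.
\end{proof}

\end{document}
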